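\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title{How fast is too fast for Type I singularities?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a Type I mean curvature flow, of any dimension and codimension, becomes self-similar at some point faster than every power of the remaining time. We show that it was self-similar all along. The same holds, up to covering, for closed Type I Ricci flows in every dimension. Nothing is assumed about the singularity model, which may be noncompact and need not be unique. This extends theorems of Martin-Hagemayer--Sesum and of Kotschwar from compact shrinkers to all Type I singularities.
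\end{abstract}

\maketitle

\section{Introduction}

The monotonicity formulas of Huisken \cite{Hu} and Perelman \cite{Pe} force mean curvature flow (MCF) and Ricci flow to become self-similar as they approach a singularity. A basic question is \emph{how fast this can happen}. A bound on the rate is the starting point for any finer analysis, since a deviation from the model that vanishes to infinite order leaves no trace in the linearized equation.

For compact models the question is settled. After work of Sesum \cite{Se} and Strehlke \cite{St} on spheres, Martin-Hagemayer and Sesum \cite{MHS} proved that a flow which approaches a compact shrinker faster than every power of $T-t$ is that shrinker. Kotschwar \cite{K2} had proved this for Ricci flow. Daniels-Holgate and Hershkovits \cite{DH1} extended the MCF result to the difference of two flows.

Much less is known for noncompact models. Sun, Wang and Xue \cite{SWX} conjectured a statement of this kind for cylinders. Huang and Zhao \cite{HZ} proved it for entire graphs of small $C^1$ norm over a cylinder. They also showed that it fails for flows defined only over a part of the cylinder, even a very rapidly expanding part. So any proof has to use the flow far from the singular point, where it need not resemble the model. The related backwards uniqueness theorems of \cite{Wa,DH2,DHS} rely on a precise description of the singularities, as conical or as nondegenerate cylindrical. In this paper we settle the question for all Type I singularities, with no such description.

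By a \emph{Type I MCF} we mean a smooth MCF $F:M^n\times[0,T)\to\R^N$ of proper immersions of a connected manifold without boundary, with bounded area ratios and $|A|^2\le K/(T-t)$. The manifold $M$ may be closed or noncompact. For $x_0\in\R^N$, the Gaussian area
\[
\Theta(t)=\int_M (4\pi(T-t))^{-n/2}e^{-\frac{|F-x_0|^2}{4(T-t)}}\,d\mu_t
\]
decreases to a limit $\Theta(T)$.

\begin{theorem}\label{thm:mcf}
Let $F$ be a Type I MCF, and suppose that $F(p,t)\to x_0$ as $t\to T$ for some $p\in M$. Then either
\[
\vec H+\frac{(F-x_0)^\perp}{2(T-t)}=0\qquad\text{on } M\times[0,T),
\]
or there are $c>0$ and $k<\infty$ such that $\Theta(t)-\Theta(T)\ge c(T-t)^k$ for all $t$.
\end{theorem}

In particular, for a closed Type I flow the second alternative holds at every singularity with a noncompact model. The theorem also contains the rigidity results of \cite{MHS} and \cite{HZ}, since the flows considered there are of Type I.

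Next let $(M^n,g(t))_{t\in[0,T)}$ be a Ricci flow on a closed connected manifold with $|\Rm|\le K/(T-t)$. Let $(4\pi(T-t))^{-n/2}e^{-f}$ be a conjugate heat kernel based at $(x_0,T)$, that is, a limit of the kernels based at $(x_0,t_i)$ with $t_i\to T$ (see \cite{MM}). Its entropy $\cW(t)=\cW(g(t),f(t),T-t)$ increases to a limit $\cW(T)\le0$.

\begin{theorem}\label{thm:rf}
In this situation, either for every $t\in(0,T)$ the universal cover of $(M,g(t))$ is a gradient shrinker,
\[
\Ric+\nabla^2h_t=\frac{g}{2(T-t)}\qquad\text{for some function }h_t,
\]
or there are $c>0$ and $k<\infty$ such that $\cW(T)-\cW(t)\ge c(T-t)^k$ for all $t$.
\end{theorem}

Passing to the cover is necessary: on a shrinking $S^2\times S^1$ the entropy converges faster than any power. The proofs also apply at regular points. There they give backwards uniqueness of the flat solution through arbitrary Type I singularities.

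\begin{corollary}\label{cor:flat}
Suppose that a flow as in Theorem \ref{thm:mcf} or Theorem \ref{thm:rf} extends smoothly to time $T$ on some nonempty open set $W\subset M$.
\begin{enumerate}
\item For MCF, if $F(W,T)$ lies in an $n$-plane, then the flow is that static plane.
\item For Ricci flow, if $g(T)$ is flat on $W$, then $g(t)$ is flat on $M$ for all $t$.
\end{enumerate}
\end{corollary}

Let us explain the proof for MCF. With $\tau=-\log(T-t)$ and $X=e^{\tau/2}(F-x_0)$, put
\[
\phi=\vec H+\tfrac12X^\perp,\qquad I=\int|\phi|^2e^{-|X|^2/4}\,d\mu .
\]
The rescaled flow is a gradient flow, so $\log I$ is convex in $\tau$ up to an error which is cubic in $\phi$. This is the method of Agmon and Nirenberg \cite{AN}, and it underlies \cite{K2,MHS,DH1}. For a compact model $\phi$ is uniformly small, and the error is harmless. For a noncompact model, smallness of $I$ only makes $\phi$ small inside the radius $\rho$ defined by
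\[
e^{-\rho^2/4}=I .
\]
This is the shrinker scale of Colding and Minicozzi \cite{CM}. Near this radius the cubic error, and the error from a cutoff, could be as large as $I$ itself.

Our main observation is that analyticity prevents this. At radius $\rho-1$, the quantity $\phi$ is already exponentially small in $\rho$. A Type I flow is uniformly analytic, so $\phi$ is still exponentially small at radius $\rho+3$, where the Gaussian weight is exponentially smaller than $I$. Both errors are then much smaller than $I$, no matter how fast $I$ decays. In \cite{CM} the good region is enlarged by flowing forward in time. We enlarge it at a fixed time, and this allows us to run the argument backwards in time from a moment at which $I$ is extremely small. No uniqueness of tangent flows or {\L}ojasiewicz inequality is used.

One cannot work with integrals over all of $M$. For MCF they may be dominated by another sheet passing nearby, and for Ricci flow by the cut locus, as on $S^2\times S^1$. We therefore follow only a piece of the flow. For Ricci flow this piece is immersed in $M$, and we construct its potential function as we go.

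\begin{remark}
We do not treat Type II singularities. We also do not compare two arbitrary flows at a noncompact singularity, as \cite{DH1} does at a compact one. In that problem the error is governed by the shrinker quantity of one of the flows, which need not be small where their difference is concentrated.
\end{remark}

Section \ref{sec:abs} contains the part of the argument which is common to both flows. Theorem \ref{thm:mcf} is proved in Section \ref{sec:mcf}, and Theorem \ref{thm:rf} and Corollary \ref{cor:flat} in Section \ref{sec:rf}. The Appendix derives the evolution equations.

\section{Log-convexity with errors}\label{sec:abs}

We scale so that $T=1$ and set $\tau=-\log(1-t)$. We fix an arbitrary $\tau_*>0$ and only consider times $\tau\ge\tau_*/2$. Constants $c,C$ may depend on the flow, on $\tau_*$ and on the size bound $m_0$ below, but not on $k$, $\rho$ or $\tau$. The radius $\rho$ is always large compared with these constants. We put $l=3n+12$ and $|\Phi|_j=\sum_{i\le j}|\nabla^i\Phi|$. We also fix a smooth $\chi_0:\R\to[0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.

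For each flow we will define a class of \emph{pieces}. For now it only matters that a piece has a time $\tau$, a radius $\rho$, a size $m\ge0$, and two numbers $I\ge 0$ and $I'$.

\begin{definition}\label{def:cont}
We say that \emph{pieces continue} if there is $\Lambda\ge1$, and for every $m_0$ there is $\rho_0$, with the following property. Take any piece with $\tau\ge\tau_*$, $\rho\ge\rho_0$, $m\le m_0$ and $I\le 2e^{-\rho^2/4}$, and put $\tau^-=\tau-\Lambda/\rho$. Then:
\begin{enumerate}
\item[(C1)] There are functions $I,Z\ge0$ on $[\tau^-,\tau]$, where $I$ is smooth and has the given value and derivative at $\tau$, such that
\begin{equation}\label{eq:conv}
|I'|\le1,\qquad (I')^2\le IZ,\qquad I''\ge Z-\rho^{-5}\bigl(I+e^{-\rho^2/4}\bigr).
\end{equation}
\item[(C2)] For every $\rho^-\in[\rho_0,\rho-\rho^{-2}]$ there is a piece with time $\tau^-$, radius $\rho^-$ and size at most $m+\rho^{-5}$, whose two numbers differ from $I(\tau^-)$ and $I'(\tau^-)$ by at most $(\rho^-)^{-5}e^{-(\rho^-)^2/4}$.
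\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:abs}
Suppose that pieces continue, and that there is $m$ such that for every large $k$ there is a piece of size at most $m$ with
\begin{equation}\label{eq:hyp}
\tau\ge\tau_*+1,\qquad \rho=2\sqrt{k\tau},\qquad I,\ |I'|\le e^{-2k\tau}.
\end{equation}
Then there is a sequence of pieces of size at most $m+1$ with $\tau\to\tau_*$, $\rho\to\infty$ and $I\to0$.
\end{theorem}

Before proving this, we give the criterion by which (C1) will be checked. Let $U$ be a compact $n$-manifold, possibly with boundary, carrying a family of metrics of uniformly bounded geometry and a family of measures $\nu=\nu_\tau$. Let $\Phi$ be a section of a Euclidean bundle with a metric space-time connection $(\nabla,D_\tau)$ of bounded geometry. Assume the following on some time interval.
\begin{enumerate}
\item[(A1)] There is a time independent function $r:U\to[0,\rho+3]$, equal to $\rho+3$ on $\partial U$, with $|\nabla r^2|+|\nabla^2r^2|\le C\rho$ where $r>0$. Moreover, $\vol\{r\le s\}\le Cs^C$ for $s\ge1$, and $C^{-1}\le e^{r^2/4}\,d\nu/d\!\vol\le C$.
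\item[(A2)] $D_\tau\Phi=L\Phi$ and $\partial_\tau d\nu=-\kappa|\Phi|^2d\nu$ with $\kappa\in\{0,1\}$. Here $L$ is a second order operator, symmetric with respect to $\nu$, whose coefficients are bounded by $C\rho$, and $|[D_\tau,L]\Phi|\le C\rho|\Phi|_2^2$.
\item[(A3)] $|\Phi|_l\le\rho^{-30}$.
\end{enumerate}

\begin{lemma}\label{lem:conv}
Under these assumptions let $\chi=\chi_0(r-\rho)$, $Y=L\Phi-\frac\kappa2|\Phi|^2\Phi$ and $I=\int\chi^2|\Phi|^2d\nu$. Then
\begin{equation}\label{eq:Ider}
I'=2\int\chi^2\langle\Phi,Y\rangle\,d\nu,
\end{equation}
and \eqref{eq:conv} holds with $Z=4\int\chi^2|Y|^2d\nu$. Furthermore, for all large $s$,
\begin{equation}\label{eq:tail}
\nu\{r\ge s+\tfrac12\}\le s^{-6}e^{-s^2/4}.
\end{equation}
\end{lemma}

\begin{proof}
Summing over annuli in (A1) bounds the left side of \eqref{eq:tail} by $Cs^Ce^{-s/4}e^{-s^2/4}$. Formula \eqref{eq:Ider} follows from (A2). Together with (A3) and Cauchy--Schwarz, it gives the first two inequalities in \eqref{eq:conv}. Differentiating again,
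\begin{align*}
I''&=2\int\chi^2\Bigl(|Y|^2+\bigl\langle\Phi,D_\tau Y-\tfrac\kappa2|\Phi|^2Y\bigr\rangle\Bigr)d\nu\\
&=Z+2\int\chi^2\bigl(\langle\Phi,L^2\Phi\rangle-|L\Phi|^2\bigr)d\nu+O\Bigl(\rho\int\chi^2|\Phi|_2^3\,d\nu\Bigr).
\end{align*}
Since $L$ is symmetric, the middle integral equals $\int\langle L(\chi^2\Phi)-\chi^2L\Phi,L\Phi\rangle d\nu$. This integrand vanishes where $r<\rho+1$, and is at most $1$ by (A3). So by \eqref{eq:tail} the middle integral is $O(\rho^{-6}e^{-\rho^2/4})$. The same bound holds for the part of the cubic term where $r\ge\rho+\frac12$.

If $r(p)\le\rho+\frac12$, let $\mu(p)^2$ be the average of $|\Phi|^2$ over $B(p,1/\rho)$. Rescaling this ball to unit size and interpolating between $L^2$ and $C^l$ gives
\[
|\Phi|_2(p)\le C\rho^2\mu(p)^{5/6}.
\]
On the ball we have $\chi=1$, and $r^2$ varies by a bounded amount. Hence $\int\mu^2d\nu\le CI$ by Fubini's theorem. As $\mu\le\rho^{-30}$, the rest of the cubic term is at most
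\[
C\rho^7\int\mu^{5/2}d\nu\le C\rho^{-8}I. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
Take $m_0=m+1$, fix a large $k$, and put $\bar\rho=2\sqrt{\log(k/5)}$. To a piece we attach
\[
J=I+e^{-k\tau},\qquad J'=I'-ke^{-k\tau},\qquad \mathcal N=-J'/J .
\]
Starting with the piece in \eqref{eq:hyp}, we construct pieces of size at most $m_0$, with decreasing times $\tau_j$ and radii $\rho_j$, such that
\begin{equation}\label{eq:ind}
\bigl|J_je^{\rho_j^2/4}-1\bigr|\le\rho_j^{-5},\qquad \mathcal N_j\ge k/2,\qquad\rho_j\ge\bar\rho .
\end{equation}
The first piece satisfies \eqref{eq:ind}, and in fact has $\mathcal N_1\ge 0.9k$.

Suppose that the $j$-th piece has been constructed and that $\tau_j>\tau_*$. By (C1), $J$ and $\mathcal N$ extend to $[\tau_{j+1},\tau_j]$, where $\tau_{j+1}=\tau_j-\Lambda/\rho_j$. Cauchy--Schwarz gives $(J')^2\le J(Z+k^2e^{-k\tau})$. Thus, as long as $J\ge J_j$,
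\[
\mathcal N'=\frac{(J')^2}{J^2}-\frac{J''}{J}\le\rho_j^{-5}\,\frac{I+e^{-\rho_j^2/4}}{J}\le3\rho_j^{-5}.
\]
Since $J$ grows backwards in time while $\mathcal N>0$, a continuity argument gives
\[
\mathcal N\ge \mathcal N_j-3\rho_j^{-5}\ge 2k/5
\]
on the whole interval. As $|J'|\le 1+ke^{-k\tau_*/2}\le2$, we also get $J\le5/k$ there.

Define $\rho_{j+1}$ by $e^{-\rho_{j+1}^2/4}=J(\tau_{j+1})$. Then $\rho_{j+1}\ge\bar\rho$, and
\[
\frac{\rho_j^2-\rho_{j+1}^2}{4}\ge\frac{2k\Lambda}{5\rho_j}-2\rho_j^{-5}\ge\frac1{\rho_j}.
\]
Hence $\rho_{j+1}\le\rho_j-\rho_j^{-2}$, and (C2) provides the next piece. It satisfies the first condition in \eqref{eq:ind}, and $\mathcal N_{j+1}\ge(1-5\rho_{j+1}^{-5})\mathcal N_j$. The spacing of the radii gives
\[
\sum_{i\le j+1}\rho_i^{-5}\le\bar\rho^{-5}+\sum_{i\le j}\rho_i^{-3}(\rho_i-\rho_{i+1})\le\bar\rho^{-5}+\int_{\bar\rho}^\infty s^{-3}ds,
\]
which tends to zero as $k\to\infty$. Therefore $\mathcal N_{j+1}\ge k/2$ and the size is at most $m_0$. This completes the induction.

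Each step lasts at least $\Lambda/\rho_1$, so we eventually reach a piece with time in $(\tau_*-\Lambda/\bar\rho,\tau_*]$. Its radius is at least $\bar\rho$, and $I\le 10/k$. Now let $k\to\infty$.
\end{proof}

\section{Proof of the main theorem for mean curvature flow}\label{sec:mcf}

From now on we call a quantity \emph{tiny} if it is $O(e^{-c\rho})$, and \emph{negligible} if it is $O(\rho^{-j})$ for every $j$. The constant $c>0$ may decrease a bounded number of times. We use the following standard consequence of the two constants theorem. Let $B'\subset B$ be balls in $\R^n$ of fixed radii, and let $G$ be holomorphic with $|G|\le1$ on a fixed complex neighborhood of $\overline B$. Then there is $\theta>0$ such that
\begin{equation}\label{eq:three}
\|G\|_{C^j(B)}\le C_j\|G\|_{L^2(B')}^\theta\qquad\text{for all }j.
\end{equation}
Thus a tiny bound spreads from $B'$ to $B$, with all derivatives, for any analytic function whose complex extension is bounded by a power of $\rho$.

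Let $X_\tau=e^{\tau/2}(F_t-x_0)$, $\phi=\vec H+\frac12X^\perp$ and $d\nu=e^{-|X|^2/4}d\mu$. Huisken's formula reads
\begin{equation}\label{eq:huisken}
\frac{d\Theta}{d\tau}=-(4\pi)^{-n/2}\int|\phi|^2d\nu .
\end{equation}
The immersions $X_\tau$ have uniformly bounded area ratios, and their second fundamental forms are uniformly bounded together with all derivatives. By interior analyticity for parabolic systems \cite{Fr}, they are locally graphs of functions which extend holomorphically to complex balls of a uniform radius, with uniform bounds. In these charts $\phi$ is analytic, and its extension is bounded by $C(1+|X|)$.

A \emph{piece} of radius $\rho$ at time $\tau$ is a nonempty, relatively open and closed subset $U$ of $\{|X_\tau|\le\rho+3\}\subset M$ on which $|\phi|\le1$. Its size is $0$. Its numbers $I,I'$ are given by the formulas of Lemma \ref{lem:conv}, with $r=|X_\tau|$, $\Phi=\phi$, $\kappa=1$ and the operator $L$ of \eqref{eq:Lmcf}.

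On a piece we have $|X^\perp|\le C$. Hence $|\nabla r|\ge\frac12$ where $r\ge C$, and $\min_Ur\le C$.

\begin{lemma}\label{lem:mcf}
These pieces continue, with $\Lambda=1$.
\end{lemma}

\begin{proof}
Let $U$ be a piece with $I\le2e^{-\rho^2/4}$.

\emph{Step 1: the given time.} If $p\in U$ and $r(p)\le\rho-1$, then the intrinsic ball $B(p,\frac12)$ lies in $U\cap\{\chi=1\}$, and
\[
\int_{B(p,1/2)}|\phi|^2d\mu\le e^{(\rho-1/2)^2/4}\,I\le 3e^{-\rho/4}.
\]
Following $-\nabla r$, every point of $U$ can be joined to such a point $p$ by a path of length at most $8$. We apply \eqref{eq:three} along a chain of boundedly many balls. It follows that at time $\tau$, each derivative of $\phi$ is tiny on the $1$-neighborhood $U'$ of $U$.

\emph{Step 2: earlier times.} In the parametrization given by $F$, the section $\phi$ solves the linear equation \eqref{eq:material}, whose coefficients are bounded with all derivatives. So each $D_\tau^i\nabla^j\phi$ is a linear combination of spatial derivatives of $\phi$ with bounded coefficients. On $U'$ it is therefore tiny at time $\tau$, and bounded by $C_{ij}\rho$ on $[\tau-1/\rho,\tau]$. By Taylor's formula, $|\nabla^j\phi|\le C_{ij}\rho^{1-i}$ on $U'\times[\tau-1/\rho,\tau]$ for all $i,j$. That is, each derivative of $\phi$ is negligible there.

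\emph{Step 3: conclusion.} Reparametrize so that $\partial_\tau X=\phi$, keeping the parametrization at the given time $\tau$. This moves points with speed $|X^\top|/2$, hence by less than $1$ during the interval. So points of $U$ stay in $U'$, and (A3) holds. In the new parametrization $X$ changes by a negligible amount on $U$, which gives (A1). The Appendix gives (A2). Thus (C1) follows from Lemma \ref{lem:conv}.

For (C2), take $U^-=\{p\in U:|X_{\tau^-}(p)|\le\rho^-+3\}$. It is nonempty, and it avoids $\partial U$ because $\rho^-\le\rho-\rho^{-2}$. So it is a piece. The old and new cutoffs both equal $1$ on $\{r\le\rho^-+\frac12\}$, and the integrands defining $I$ and $I'$ are bounded. Hence (C2) follows from \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mcf}]
If there is $k$ with $\int|\phi|^2d\nu\ge e^{-k\tau}$ for all large $\tau$, then integrating \eqref{eq:huisken} gives the second alternative.

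Otherwise, for every $k$ there are arbitrarily large $\tau$ with $\int|\phi|^2d\nu\le e^{-10k\tau}$. Put $\rho=2\sqrt{k\tau}$ and $U=\{|X_\tau|\le\rho+3\}$. This set contains $p$, since $|F(p,t)-x_0|\le C\sqrt{T-t}$. On unit balls centered in $U$, the unweighted $L^2$ norm of $\phi$ is at most $e^{-4k\tau}$. By interpolation, $|\phi|_2\le e^{-3k\tau}$ on $U$. So $U$ is a piece satisfying \eqref{eq:hyp}.

Theorem \ref{thm:abs} now gives pieces with times tending to $\tau_*$, radii tending to infinity and $I\to0$. Each contains a point with $|X|\le C$, and these points lie in a fixed compact set. Since $M$ is connected, the parts of these pieces on which $\chi=1$ exhaust $M$. Hence $\phi\equiv0$ at time $\tau_*$. As $\tau_*>0$ was arbitrary, the first alternative holds.
\end{proof}

\section{Proof of the main theorem for Ricci flow}\label{sec:rf}

The rescaled metrics $g_\tau=e^\tau g(t)$ satisfy $\partial_\tau g=-2\Ric+g$. By Shi's estimates and Perelman's noncollapsing theorem, they have uniformly bounded geometry. By Bando's estimates $|\nabla^j\Rm|\le C^{j+1}j!$ (see \cite{Ba,K1}), they extend holomorphically in normal coordinates to complex balls of a uniform radius, with uniform bounds.

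For a function $f$ put
\[
S(f)=\Ric+\nabla^2f-\tfrac12g,\qquad w(f)=|\nabla f|^2+R-f,\qquad d\nu=e^{-f}dg,
\]
and $r=2\sqrt{\max(f,0)}$. The Bianchi identity gives
\begin{equation}\label{eq:w}
\nabla w=2S(\nabla f,\cdot)-2\dv S+2\nabla\tr S.
\end{equation}

A \emph{piece} of radius $\rho$ at time $\tau$ is a triple $(U,\psi,f)$ as follows. The set $U$ is a nonempty compact $n$-manifold with possibly empty boundary. The map $\psi:U\to M$ is an immersion, and $U$ carries the metric $\psi^*g_\tau$. The function $f$ is smooth, $r\le\rho+3$ with equality exactly on $\partial U$, and
\begin{equation}\label{eq:piece}
|S(f)|_{l+1}\le\rho^{-l-33}.
\end{equation}
The size of the piece is $\max\{\sup|w|,\nu(U)\}$. Its numbers $I,I'$ are given by the formulas of Lemma \ref{lem:conv}, with $\Phi=S$, $\kappa=0$ and the operator $L$ of \eqref{eq:Lrf}.

On a piece of bounded size we have
\begin{equation}\label{eq:geom}
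\bigl||\nabla f|^2-f\bigr|\le C,\qquad|\nabla^2f|\le C .
\end{equation}
In particular $|\min f|\le C$, and $|\nabla r|$ is close to $1$ where $r$ is large. Also, $v(a)=\vol\{f\le a\}$ satisfies, for $a\ge C$,
\[
\frac a2\,v'(a)\le\int_{\{f=a\}}|\nabla f|=\int_{\{f\le a\}}\Delta f\le Cv(a).
\]
Since $\nu(U)\le C$, this gives the polynomial volume growth required in (A1).

The potential of a piece need not be analytic, so Step 1 of Lemma \ref{lem:mcf} does not apply to it. Instead, we continue the soliton structure analytically from the inside.

\begin{lemma}\label{lem:ext}
Let $(U,\psi,f)$ be a piece of size $m\le m_0$ with $I\le2e^{-\rho^2/4}$. Then there is a compact manifold $\tilde U$ containing $U\cap\{r\le\rho+\frac52\}$, an immersion $\tilde\psi:\tilde U\to M$ which agrees with $\psi$ on that set, and a function $\tilde f$ on $\tilde U$, with the following properties. Here $\tilde r=2\sqrt{\max(\tilde f,0)}$.
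\begin{enumerate}
\item $\tilde r\le\rho+100$, with equality exactly on $\partial\tilde U$.
\item Each derivative of $S(\tilde f)$ is tiny, and $|w(\tilde f)|$ exceeds $m$ by at most a tiny amount.
\item $|f-\tilde f|_1$ is tiny on $\{r\le\rho-2\}$, and $|f-\tilde f|_{l+3}\le C\rho^{-l-33}$ on $\{r\le\rho+\frac52\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $\delta\in(0,\frac1{300})$ such that $100\delta$ is less than the radius of the analytic normal charts. As in Lemma \ref{lem:mcf}, the $L^2$ norm of $S(f)$ is tiny on balls of radius $\frac12$ centered in $\{r\le\rho-1\}$. Since $|\nabla S(f)|\le1$, the tensor $S(f)$ itself is tiny on $\{r\le\rho-1\}$.

We add one thin layer at a time. Suppose that we have a compact manifold $V$ immersed in $M$ and a function $h$ on $V$ with the following properties: $h\le s^2/4$ with equality exactly on $\partial V$, where $s\in[\rho-1,\rho+100]$; the tensor $S(h)$ is tiny; and $\nabla S(h)$ and $w(h)$ are bounded. We begin with $V=\{r\le\rho-1\}$ and $h=f$.

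Near $\partial V$ we have $|\nabla h|\ge\rho/3$ and $|\nabla^2h|\le C$. So the second fundamental form of $\partial V$ is $O(1/\rho)$. We place $V$ in a larger manifold, immersed in $M$, which contains its $60\delta$-neighborhood. For as long as possible we use $U$ itself. After that we attach a collar to $\partial V$ and immerse it by the normal exponential map. In both cases, $V$ meets a ball of radius $50\delta$ centered in $V$ either in the whole ball or in a set close to its intersection with a half-space. In the first case this follows from \eqref{eq:geom}, because $h-f$ is $C^1$-small, as one sees by integrating $\nabla^2(h-f)=S(h)-S(f)$ from $\{r\le\rho-1\}$.

Let $q\in V$ have distance at least $\delta$ from $\partial V$. Define $h_q$ on $B(q,50\delta)$ by requiring that it have the same value and gradient as $h$ at $q$, and that
\[
(h_q\circ\gamma)''=\tfrac12-\Ric(\gamma',\gamma')
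\]
along unit speed geodesics $\gamma$ from $q$. In normal coordinates $h_q$ is an affine function plus an explicit integral of $\Ric$. So it is analytic, with extension bounded by $C\rho^2$.

On $B(q,\delta)$ the function $h$ solves the same ODE up to a tiny error. Hence $h_q-h$ is tiny there, and by interpolation with $C^3$ it is tiny in $C^2$. So $S(h_q)$ is tiny on $B(q,\delta)$. By \eqref{eq:three}, each derivative of $S(h_q)$ is tiny on $B(q,40\delta)$. Integrating $\nabla^2(h_q-h)$ along short paths in $V$, we find that $h_q-h$ is tiny in $C^1$ on $V\cap B(q,10\delta)$. If $q'$ is another such point with $d(q,q')\le6\delta$, then $h_q-h_{q'}$ is tiny on $B(q',\delta)$. By \eqref{eq:three} again, each of its derivatives is tiny on $B(q,10\delta)$.

Choose a $\delta/2$-net of such points $q$. Patch the functions $h_q$ using a partition of unity with uniformly bounded derivatives, subordinate to the balls $B(q,3\delta)$. This gives a function $h'$ on the $\delta/2$-neighborhood of $V$ such that each derivative of $S(h')$ is tiny, and $h'-h$ is tiny in $C^1$ on $V$. By \eqref{eq:w}, $\sup|w(h')|$ exceeds $\sup|w(h)|$ by at most a tiny amount. We can therefore repeat the construction with $h'$ and $V'=\{h'\le(s+\delta/4)^2/4\}$.

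After a bounded number of steps we obtain $\tilde U$ and $\tilde f$ satisfying (1), (2) and the first part of (3). The second part of (3) follows from \eqref{eq:piece}, by integrating $\nabla^2(f-\tilde f)=S(f)-S(\tilde f)$ along gradient lines of $f$ starting in $\{r\le\rho-2\}$.
\end{proof}

The constants in (2) do not depend on any derivatives of $f$ beyond those controlled by \eqref{eq:piece}. This is what allows us to recover \eqref{eq:piece} after each time step.

\begin{lemma}\label{lem:rf}
These pieces continue, with $\Lambda=100$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:ext}. On $\tilde U$ write $g(\sigma)=\tilde\psi^*g_{\tau-\sigma}$ for $0\le\sigma\le100/\rho$, and $g=g(0)$.

\emph{Step 1: the metric is almost self-similar.} Let $\Psi_\sigma$ be the flow of the vector field $\xi=\nabla^g\tilde f$. For $|\sigma|\le 100/\rho$ it moves points by at most $60$. The metrics $g(\sigma)$ and $\bar g(\sigma)=\Psi_{-\sigma}^*g$ agree at $\sigma=0$, and
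\[
\partial_\sigma g(\sigma)=2\Ric(g(\sigma))-g(\sigma),\qquad
\partial_\sigma\bar g=2\Ric(\bar g)-\bar g-2\Psi_{-\sigma}^*S(\tilde f).
\]
Each space-time derivative of the last term is tiny, because a derivative in $\sigma$ only costs a factor $C\rho$. Both families have bounded curvature with all derivatives. So they have bounded space-time derivatives of all orders, and their Taylor coefficients at $\sigma=0$ agree up to tiny errors. By Taylor's formula, each derivative of $g(\sigma)-\bar g(\sigma)$ is negligible. Pulling back by $\Psi_\sigma$, we see that on $\Omega=\{\tilde r\le\rho+7\}$ the metric
\[
\hat g(\sigma)=\Psi_\sigma^*g(\sigma)
\]
differs from $g$ by a tensor all of whose space-time derivatives are negligible.

\emph{Step 2: the potential.} In this gauge the conjugate heat equation reads
\[
\partial_\sigma(u\,d\hat g)=\bigl(\Delta_{\hat g}u+\dv_{\hat g}(u\xi)\bigr)d\hat g.
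\]
For $u=\omega e^{-\tilde f}$ it becomes
\begin{equation}\label{eq:omega}
P\omega:=\partial_\sigma\omega-\Delta_{\hat g}\omega+b\cdot\nabla\omega=e\,\omega ,
\end{equation}
where, by Step 1, all derivatives of $b-\xi$ and of the function $e$ are negligible. We solve \eqref{eq:omega} on $\Omega$ with $\omega=1$ on $\partial\Omega$. As initial value we take $e^{\tilde f-f}$ on $\{r\le\rho+2\}$, cut off so that it equals $1$ outside $\{r\le\rho+\frac52\}$. Put $f_\sigma=\tilde f-\log\omega$. Then $f_0=f$ on $\{r\le\rho+2\}$.

By Lemma \ref{lem:ext}(3) and the maximum principle, $|\omega-1|\le C\rho^{-l-33}$. The drift $b$ is of size $\rho$, so Schauder estimates at scale $1/\rho$ give $|\omega-1|_{l+2}\le C\rho^{-31}$ on $\{\tilde r\le\rho+6\}$. Hence, for all $\sigma$ in our interval,
\begin{equation}\label{eq:Ssmall}
|S(f_\sigma)|_l\le\rho^{-30}\qquad\text{on }\{\tilde r\le\rho+6\},
\end{equation}
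where $S$ is computed with $\hat g(\sigma)$.

\emph{Step 3: the errors are carried outwards.} We have $Pe^{\tilde f/2}\ge(\tilde f/4-C)e^{\tilde f/2}$. Consider
\[
B_1=\exp\Bigl(\frac{\tilde f}2-\frac{(\rho-3)^2}8-\frac{\rho^2\sigma}{20}\Bigr),\qquad
B_2=\exp\Bigl(\frac{\tilde f}2-\frac{(\rho+7)^2}8\Bigr).
\]
Then $PB_i\ge0$ where $\tilde f\ge0.21\rho^2$, and $PB_i$ is tiny elsewhere. At $\sigma=0$ we have $B_1\ge1$ where $\tilde r\ge\rho-3$, while $\omega-1$ is tiny where $\tilde r\le\rho-3$. On $\partial\Omega$ we have $B_2=1$. Since $P(\omega-1)$ is negligible, the maximum principle shows that $|\omega-1|$ exceeds $B_1+B_2$ by at most a negligible amount.

If $\tilde r\le\rho+5$ and $\sigma\ge50/\rho$, then $B_1+B_2\le Ce^{-\rho/2}$. So $\omega-1$ is negligible there. By interior estimates, at $\sigma=100/\rho$ each derivative of $\omega-1$ is negligible on $\{\tilde r\le\rho+4\}$. On that set and at that time, each derivative of $S(f_\sigma)$ is therefore negligible, and so is $w(f_\sigma)-w(\tilde f)$.

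\emph{Step 4: conclusion.} Let $U_0=\{f_0\le(\rho+3)^2/4\}\subset\Omega$. Pull back $(\hat g(\sigma),f_\sigma)$ to $U_0$ by the flow of the vector field $\nabla^{\hat g}f_\sigma-\xi$, which has size $O(\rho^{-30})$. In terms of the original time variable, the result solves
\begin{equation}\label{eq:mod}
\partial_\tau g=-2S,\qquad\partial_\tau f=-\tr S,
\end{equation}
and its metric is at each time the pull-back of the rescaled Ricci flow by an immersion. Assumption (A1) holds with $r=2\sqrt{\max(f_0,0)}$, by \eqref{eq:geom} and the volume bound following it, both of which apply to $f_0$. Assumption (A2) is checked in the Appendix, and (A3) is \eqref{eq:Ssmall}. Since $f_0=f$ on the support of $\chi$, Lemma \ref{lem:conv} gives (C1).

For (C2), take the set $\{f\le(\rho^-+3)^2/4\}\subset U_0$ at time $\tau^-$. It is nonempty and avoids $\partial U_0$, because $f$ has changed by $O(\rho^{-30})$. By Step 3 it satisfies \eqref{eq:piece} with radius $\rho^-$, and $|w|\le m+\rho^{-5}$ on it. The system \eqref{eq:mod} preserves $\nu$, and $\nu(U_0)\le m+\rho^{-5}$ by \eqref{eq:tail}. So this is a piece of size at most $m+\rho^{-5}$. The comparison of the numbers $I,I'$ follows from \eqref{eq:tail}, as in Lemma \ref{lem:mcf}.
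\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rf}]
Let $f$ be the potential of the conjugate heat kernel. In rescaled terms $\nu(M)=(4\pi)^{n/2}$, and Perelman's formula reads
\[
\frac{d\cW}{d\tau}=2(4\pi)^{-n/2}\int|S(f)|^2d\nu .
\]
If there is $k$ with $\int|S|^2d\nu\ge e^{-k\tau}$ for all large $\tau$, we obtain the second alternative. Otherwise, for all $k$ and $Q$ there are arbitrarily large $\tau$ such that, with $\rho=2\sqrt{k\tau}$,
\begin{equation}\label{eq:start}
\int|S|^2d\nu\le e^{-Q\rho^2}.
\end{equation}
We show that for $Q$ large this yields a piece satisfying \eqref{eq:hyp}.

Since $e^{-f}$ has bounded mass, interior estimates bound $e^{-f}$ and each of its derivatives. We also have the Gaussian lower bound for Type I flows, $f\le C(1+d^2)$, where $d$ is the $g_\tau$-distance to $x_0$ (see \cite{MM}; it follows from Perelman's comparison of $f$ with the reduced distance). So on $B(x_0,3\rho)$, any fixed number of derivatives of $f$ are bounded by $e^{C\rho^2}$. Interpolating with \eqref{eq:start}, and taking $Q$ large, we get
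\[
(1+|\nabla f|)\,|S|_{l+1}\le e^{-\rho^2}\qquad\text{on }B(x_0,2\rho).
\]
At $x_0$, both $f$ and $\nabla f$ are bounded. By \eqref{eq:w}, $w$ is then bounded on this ball, independently of $k$. Along a minimizing geodesic from $x_0$, the second variation formula gives $\int\Ric(\gamma',\gamma')\le C$. Hence $f\ge d^2/4-Cd-C$ on the ball. It follows that $U=B(x_0,2\rho)\cap\{r\le\rho+3\}$ is a piece of bounded size satisfying \eqref{eq:hyp}.

Theorem \ref{thm:abs} gives pieces of bounded size, with times tending to $\tau_*$ and radii $\rho\to\infty$. Base each of them at a minimum point of its potential. By \eqref{eq:geom}, the potential is bounded at this point, and the distance to the boundary tends to infinity. By \eqref{eq:piece}, a subsequence converges to a complete manifold with a function satisfying $S=0$, together with a local isometry to $(M,g_{\tau_*})$. This local isometry is a covering map. So the universal cover of $(M,g_{\tau_*})$ is a gradient shrinker. As $\tau_*>0$ was arbitrary, the first alternative holds.
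\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flat}]
In both cases the curvature vanishes identically on $W$ at time $T$. By the flow equation, so do all time derivatives of $F$, respectively of $g$. Thus, locally in $W$ and in every $C^j$, the flow differs from its value at time $T$ by $O((T-t)^k)$ for every $k$. Fix $p\in W$.

(1) Let $x_0=F(p,T)$. For fixed $k$ and large $\tau$, the component of $\{|X_\tau|\le 2\sqrt{k\tau}+3\}$ containing $p$ is a piece satisfying \eqref{eq:hyp}. As in the proof of Theorem \ref{thm:mcf}, the whole flow is self-similar about $(x_0,T)$. This holds for every $x_0\in F(W,T)$. Subtracting the resulting equations shows that the directions of the given plane are tangent to $M$ everywhere. So the flow is a static plane, and it must be the given one.

(2) Let $f=d^2/4$, where $d$ is the distance to $p$ in the flat metric $e^\tau g(T)$. For fixed $k$ and large $\tau$, the ball $\{d\le2\sqrt{k\tau}+3\}$ is a piece of bounded size satisfying \eqref{eq:hyp}. So the first alternative of Theorem \ref{thm:rf} holds. By uniqueness for complete Ricci flows of bounded curvature \cite{CZ}, the lifted flow is self-similar. Hence $\min_MR(\cdot,t)=a/(T-t)$ for a constant $a$. This minimum is nondecreasing, so $a\ge0$. It is bounded, because the flow is smooth up to time $T$ on $W$, so $a=0$. By the strong maximum principle $\Ric\equiv0$, and a complete Ricci-flat shrinker is flat.
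\end{proof}

\appendix

\section{The evolution of the shrinker quantities}

We verify (A2) for both flows. The formulas are standard; compare \cite{MHS,K2}.

\subsection*{Mean curvature flow}
Let $D_\tau$ be the normal connection in the time direction. Under a normal variation $\partial_\tau X=V$ we have
\[
D_\tau\vec H=\Delta^\perp V+\langle V,A_{ij}\rangle A_{ij},\qquad D_\tau X^\perp=V-\nabla^\perp_{X^\top}V,
\]
and $\partial_\tau d\nu=-\langle\phi,V\rangle d\nu$. For $V=\phi$ this gives $\partial_\tau d\nu=-|\phi|^2d\nu$ and
\begin{equation}\label{eq:Lmcf}
D_\tau\phi=L\phi,\qquad L=\Delta^\perp-\tfrac12\nabla^\perp_{X^\top}+\langle\,\cdot\,,A_{ij}\rangle A_{ij}+\tfrac12 .
\end{equation}
The operator $L$ is symmetric with respect to $\nu$. The commutator $[D_\tau,L]$ is obtained by differentiating the metric, the connections, $X^\top$ and $A$. Each of these derivatives is linear in $\phi,\nabla\phi,\nabla^2\phi$, with coefficients bounded by $C(1+|X|)$. Hence $|[D_\tau,L]\phi|\le C\rho|\phi|_2^2$ on a piece.

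In the parametrization given by $F$, the velocity is $\phi+\frac12X^\top$. The drift then cancels, and
\begin{equation}\label{eq:material}
D_\tau\phi=\Delta^\perp\phi+\langle\phi,A_{ij}\rangle A_{ij}+\tfrac12\phi .
\end{equation}

\subsection*{Ricci flow}
The conjugate heat equation for $e^{-f}$ along $\partial_\tau g=-2\Ric+g$ is $\partial_\tau f=|\nabla f|^2-\tr S$. Pulling back by the flow of $-\nabla f$ gives \eqref{eq:mod}, which preserves $\nu$.

Put $\Delta_f=\Delta-\nabla_{\nabla f}$, $\dv_fh=\dv h-h(\nabla f,\cdot)$ and $\Rm(h)_{ij}=R_{ikjl}h^{kl}$. Under a variation $(\dot g,\dot f)=(h,\frac12\tr h)$, the usual formulas for the variation of $\Ric$ and of the connection add up to
\[
\dot S=-\tfrac12\Delta_fh-\Rm(h)+\sym\nabla\dv_fh+\tfrac12(Sh+hS).
\]
The derivative $D_\tau h=\partial_\tau h+Sh+hS$ is compatible with the evolving metric. Taking $h=-2S$ above gives
\begin{equation}\label{eq:Lrf}
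D_\tau S=LS,\qquad L=\Delta_f+2\Rm-2\sym\nabla\dv_f .
\end{equation}
Since $-\sym\nabla$ is the adjoint of $\dv_f$, the operator $L$ is symmetric with respect to $\nu$. It is not elliptic, but Lemma \ref{lem:conv} does not need this. The time derivatives of $g$, the connection, $\Rm$, $\nabla f$ and $\nabla^2f$ are linear in $S,\nabla S,\nabla^2S$. By \eqref{eq:geom}, their coefficients are bounded by $C\rho$. Hence $|[D_\tau,L]S|\le C\rho|S|_2^2$.

\end{document}
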